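\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A sharp integral criterion for the uniqueness of periodic orbits of Abel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Alvarez, Gasull and Giacomini proved that the Abel equation
$\dot x=A(t)x^3+B(t)x^2$ has at most one non-zero periodic orbit when some
linear combination of $A$ and $B$ keeps its sign and is not identically zero.
Their hypothesis forces the integrals of the pair of coefficients over time
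intervals to omit a whole half-plane. We prove that it suffices to omit one
ray, the one opposite to the integral over a period. More generally, we
determine all the rays that can be used. For each of the remaining rays there
is no bound at all on the number of isolated periodic orbits. The criterion
applies to open sets of equations in which every non-trivial combination of $A$
and $B$ changes sign. We also show that it cannot be weakened to the condition
that the curve traced by the primitives of the coefficients be simple. Finally,
we obtain the corresponding classification for $\dot x=A(t)x^p+B(t)x^q$.
\end{abstract}

\section{Introduction and main results}

This paper deals with the Abel equation
\begin{equation}\label{abel}
\dot x=A(t)x^3+B(t)x^2,
\end{equation}
where $A$ and $B$ are piecewise continuous on $[0,1]$ and are extended
$1$-periodically to $\R$. A \emph{periodic orbit} is a solution defined on
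$[0,1]$ with $x(0)=x(1)$. It is \emph{hyperbolic} if the derivative of the
Poincar\'e map $x(0)\mapsto x(1)$ at its initial condition is not $1$.

Lins Neto \cite{LN} showed that the number of isolated periodic orbits of
\eqref{abel} cannot be bounded without hypotheses on the coefficients. Bounds
when $A$ or $B$ keeps its sign go back to \cite{GL,Ll,Pl}. \'Alvarez, Gasull
and Giacomini \cite[Thm.~A]{AGG} proved the following more general result:
\emph{if $aA+bB$ does not change sign and is not identically zero for some
$a,b\in\R$, then \eqref{abel} has at most one non-zero periodic orbit, and this
orbit is hyperbolic.} Sign conditions of this kind were later developed for
wider families of equations in \cite{HL,HZ}. Other results rest on symmetries
of the coefficients, see \cite{ABF,BFG}. More recently, Yu, Huang and Liu
\cite{YHL} proved that there are at most two non-zero limit cycles when $A$ and
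$B$ are trigonometric polynomials of degree one. Huang, Tian and Zhao
\cite{HTZ} obtained the same bound under a Chebyshev hypothesis on a
three-dimensional space of coefficients.

The criterion that we give needs no symmetry and puts no limit on the number of
zeros of the coefficients. It concerns the plane curve
\[
\gamma(t)=\Big(\int_0^tB,\ \int_0^tA\Big),\qquad t\in\R .
\]
We write $a_0=\int_0^1A$ and $b_0=\int_0^1B$, so that $\gamma(1)=(b_0,a_0)$. We
say that $\gamma$ \emph{omits} a non-zero vector $w$ if none of the chords
\[
\gamma(t)-\gamma(s)=\Big(\int_s^tB,\ \int_s^tA\Big),\qquad s<t,
\]
is a positive multiple of $w$.

\begin{bigtheo}\label{thmA}
Assume that $(a_0,b_0)\ne(0,0)$ and that $\gamma$ omits $-\gamma(1)$. Then
\eqref{abel} has at most one non-zero periodic orbit, and such an orbit is
hyperbolic.
\end{bigtheo}

This contains the theorem of \cite{AGG}. Indeed, if $aA+bB\ge0$ is not
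identically zero, the corresponding linear form is non-negative on every chord
and negative on $-\gamma(1)$. When $a_0b_0\neq0$, periodicity shows that the
hypothesis of Theorem~\ref{thmA} is equivalent to the following one: for
$0\le s<t\le1$,
\[
\frac1{a_0}\int_s^tA=\frac1{b_0}\int_s^tB
\quad\Longrightarrow\quad
0\le\frac1{a_0}\int_s^tA\le1 .
\]
Here is a family where it is easily checked.

\begin{cor}\label{family}
Let $f_0\ge0$ and $g$ be continuous on $[0,1]$, with $\int_0^1f_0=1$ and
$\int_0^1g=0$. Let $\psi:\R\to\R$ be any continuous function, and put
$f(t)=f_0(t)+g(t)\,\psi\big(\int_0^tg\big)$. If $a_0b_1\ne a_1b_0$, the
equation
\[
\dot x=\big(a_0f(t)+a_1g(t)\big)x^3+\big(b_0f(t)+b_1g(t)\big)x^2
\]
has at most one non-zero periodic orbit, and such an orbit is hyperbolic.
\end{cor}

For instance, $g$ can be $\sin(2\pi t)$ and $f-1$ any odd trigonometric
polynomial. This gives open sets of equations covered by Theorem~\ref{thmA} and
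not by \cite{AGG}, see Remark~\ref{open}.

One may ask which other vectors can replace $-\gamma(1)$. Our main result gives
the complete answer. For each direction, either the bound is one or there is no
bound.

\begin{bigtheo}\label{thmB}
Fix $(\alpha,\beta)\ne(0,0)$, and consider the equations \eqref{abel} with
$a_0b_0\ne0$ for which $\gamma$ omits $(\beta b_0,\alpha a_0)$.
\begin{enumerate}[(a)]
\item If $\beta\ge\min(\alpha,2\alpha)$, each of them has at most one non-zero
periodic orbit. Such an orbit is hyperbolic, stable if $a_0<0$ and unstable if
$a_0>0$.
\item If $\beta<\min(\alpha,2\alpha)$, then for every $N$ one of them, with
$\mathcal C^\infty$ periodic coefficients, has at least $N$ isolated non-zero
periodic orbits.
\end{enumerate}
\end{bigtheo}

As an example, let $a_0b_0\ne0$. Uniqueness holds if $a_0\int_s^tA\ge0$
whenever $\int_s^tB=0$, $s<t$. It also holds if $b_0\int_s^tB\le0$ whenever
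$\int_s^tA=0$, $s<t$. If either inequality is reversed, there is no bound.

A curve that omits $w$ is a limit of the simple curves $\gamma(t)-\eta tw$,
$\eta>0$. This suggests a topological version of Theorem~\ref{thmA}, with the
sole hypothesis that $\gamma$ has no self-intersections. That version is false,
although the hypothesis does determine where the periodic orbits lie.

\begin{bigtheo}\label{thmC}
Consider equation \eqref{abel}.
\begin{enumerate}[(a)]
\item Assume that $(a_0,b_0)\ne(0,0)$, and that $\gamma$ is injective or omits
some vector. If $a_0b_0=0$, there is no non-zero periodic orbit. Otherwise,
every non-zero periodic orbit meets the line $x=-b_0/a_0$.
\item If $a_0=b_0=0$ and $\gamma|_{[0,1]}$ is a Jordan curve, there is no
non-zero periodic orbit.
\item For every $N$ there are trigonometric polynomials $A$ and $B$ such that
$\gamma$ is injective and the equation has at least $N$ isolated non-zero
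periodic orbits.
\end{enumerate}
\end{bigtheo}

The proof in \cite{AGG} uses a Dulac function. Ours compares the flow along an
arc of $\gamma$ with the flow along its chord. This comparison is established
in Section~\ref{prelim}. The examples are built in Section~\ref{lower}, and the
theorems are proved in Section~\ref{proofs}. Section~\ref{general} treats
$\dot x=A(t)x^p+B(t)x^q$, where the constant $2$ of Theorem~\ref{thmB} becomes
$(p-1)/(q-1)$.

\section{Preliminary results}\label{prelim}

Fix a real number $n>0$. We work with the equation
\begin{equation}\label{red}
y^n\dot y=B(t)y-A(t),\qquad y>0 .
\end{equation}
For $n=1$ this is \eqref{abel} in the region $x<0$, with $y=-1/x$. Other values
of $n$ are needed only in Section~\ref{general}. Solutions of \eqref{red} are
always understood to be positive.

Write $\gamma=(P,Q)$ and $d=\gamma(1)=(b_0,a_0)$. For a vector $e=(e_1,e_2)$
set
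\[
V_e(y)=\frac{e_1y-e_2}{y^n},\qquad h_e(t)=e_2P(t)-e_1Q(t),
\]
and let $\Phi_e^k$ be the time-$k$ flow of $V_e$ on $(0,\infty)$. An increasing
solution of $\dot y=V_e(y)$ exists for all positive times. The function $h_e$
measures the displacement of $\gamma$ to the right of the direction $e$.

Equation \eqref{red} reads $\dot y=V_{\dot\gamma(t)}(y)$. It therefore makes
sense along any piecewise $\mathcal C^1$ plane path, and the map from the
initial value to the final value does not depend on the parametrization. This
point of view is usual in the center problem, see \cite{Br}. We shall often use
that solutions depend continuously on $\dot\gamma\in L^1$.

\begin{prop}\label{jordan}
Let $\gamma:[0,T]\to\R^2$ be a positively oriented, piecewise $\mathcal C^1$
Jordan curve, and let $y$ be a solution along it. Then $y(T)>y(0)$.
\end{prop}

\begin{proof}
Put $Y=y^n/n$ and $w=Y-P$, so that $dw=-dQ/y$. Let $\Omega$ be the interior of
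$\gamma$.

Suppose first that $\gamma$ is a polygon. The horizontal lines through its
vertices cut $\Omega$ into trapezoids, some of which may be triangles. On each
of them, let $y_l(Q)$ and $y_r(Q)$ be the values of the solution at height $Q$
on the left and right sides. Define a continuous function $\kappa(Q)$ by
\[
\frac1{y_l}-\frac1{y_r}=\kappa\,(Y_r-Y_l),
\]
with $\kappa=y_l^{-n-1}$ where $y_l=y_r$. By the mean value theorem,
$y_{\max}^{-n-1}\le\kappa\le y_{\min}^{-n-1}$. On each trapezoid choose a
positive function $\omega(Q)$ with $d\omega/dQ=-\kappa\omega$. Every cut
separates $\Omega$, so the adjacency graph of the trapezoids is a tree. Hence
the multiplicative constants can be chosen so that $\omega$ is continuous on
$\overline\Omega$ and $\omega(\gamma(0))=1$. Integrating by parts,
\[
0=\int_\gamma\omega\Big(dw+\frac{dQ}y\Big)
=Y(T)-Y(0)+\int_\gamma\omega\Big(\frac1y+\kappa w\Big)dQ .
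\]
The right side of a trapezoid is traversed upwards and the left side downwards.
Together they contribute to the last integral
\[
\int\omega\Big(\frac1{y_r}-\frac1{y_l}+\kappa(w_r-w_l)\Big)dQ
=-\int\omega\kappa\,(P_r-P_l)\,dQ .
\]
Thus $Y(T)-Y(0)=\iint_\Omega\omega\kappa\,dP\,dQ$. Every value of $\omega$ is
taken on $\gamma$, and there $|d\log\omega|\le y_{\min}^{-n-1}|dQ|$. It follows
that
\begin{equation}\label{area}
Y(T)-Y(0)\ge y_{\max}^{-n-1}
\exp\big(-y_{\min}^{-n-1}\operatorname{length}(\gamma)\big)
\operatorname{area}(\Omega).
\end{equation}

Any Jordan curve has arbitrarily fine partitions whose piecewise linear
interpolations are Jordan curves, see \cite[Thm.~2.2]{BG}. For a piecewise
$\mathcal C^1$ curve the derivatives of these interpolations converge in $L^1$.
Hence the lengths, the signed areas and the solutions starting at $y(0)$
converge, and \eqref{area} holds in general.
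\end{proof}

The impossibility of $y(T)=y(0)$ can also be seen as an instance of Bennequin's
inequality \cite{Be} for the contact form $y^ndy-y\,dP+dQ$. We do not use this.

Given $e\ne0$, we call $[s,t]$ a \emph{right lobe} if $h_e(s)=h_e(t)$ and
$h_e\ge h_e(s)$ on $[s,t]$. We call it a \emph{left lobe} if $h_e(s)=h_e(t)$
and $h_e\le h_e(s)$ on $[s,t]$. In both cases $\gamma(t)-\gamma(s)=ke$ for some
$k$, and $k\ge0$ if $\gamma$ omits $-e$.

\begin{lem}\label{lobe}
Assume that $\gamma$ is injective or omits $-e$. Let $[s,t]$ be a lobe with
chord $ke$, $k\ge0$, and let $y$ be a solution on $[s,t]$. Then
\[
y(t)\ge\Phi_e^k(y(s))\ \text{ for a right lobe},\qquad
y(s)\ge\Phi_e^{-k}(y(t))\ \text{ for a left lobe},
\]
whenever the right-hand side is defined.
\end{lem}

\begin{proof}
The second inequality is the first one for the reversed arc and the vector
$-e$. So consider a right lobe, and suppose that $\gamma$ is injective. Join
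$\gamma(t)$ to $\gamma(s)$ by two segments that meet at distance $\eta$ to the
left of the midpoint of the chord. These segments, followed by
$\gamma|_{[s,t]}$, form a positively oriented Jordan curve. For small $\eta$,
the solution along the two segments that ends at $y(s)$ exists, and its initial
value $y_\eta$ tends to $\Phi_e^k(y(s))$ as $\eta\to0$.
Proposition~\ref{jordan} gives $y(t)>y_\eta$, and we pass to the limit.

If $\gamma$ omits $-e$, the curve $\gamma_\eta(\tau)=\gamma(\tau)+\eta\tau e$
is injective for $\eta>0$ and has the same function $h_e$. We apply the
previous case to it and let $\eta\to0$.
\end{proof}

\begin{prop}\label{location}
Assume that $d\ne0$ and that $\gamma$ is injective or omits a vector $-e$. Let
$y$ be a periodic solution of \eqref{red}.
\begin{enumerate}[(i)]
\item We have $a_0b_0>0$, and $y$ takes the value $m_0=a_0/b_0$.
\item If $\gamma$ omits $-e$ and $h_e(1)>0$, there is a time $t_-$ such that
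$V_d(y(t_-))\le0$ and $h_e\ge h_e(t_-)$ on $[t_-,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) it suffices to find times $t_\pm$ with
$V_d(y(t_-))\le0\le V_d(y(t_+))$, since then $b_0y=a_0$ at some time.

Suppose that $\gamma$ is injective. Let $t_-$ be a minimum point of the
periodic function $h_d$. Then $[t_-,t_-+1]$ is a right lobe for $d$, with chord
$d$. If $V_d(y(t_-))>0$, Lemma~\ref{lobe} gives
\begin{equation}\label{contra}
y(t_-+1)\ge\Phi_d^1(y(t_-))>y(t_-),
\end{equation}
which is absurd. In the same way a maximum point of $h_d$ serves as $t_+$.

Suppose that $\gamma$ omits $-e$. Consider the injective curve $\gamma_\eta$
above, whose displacement over a period is $d_\eta=d+\eta e$. Let
$t_\eta\in[0,1]$ be a minimum point of the function $h_{d_\eta}$ associated
with $\gamma_\eta$, and let $t_-$ be a limit point of $t_\eta$ as $\eta\to0$.
If $V_d(y(t_-))>0$, apply Lemma~\ref{lobe} on $[t_\eta,t_\eta+1]$ to the
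solution along $\gamma_\eta$ that starts at $y(t_\eta)$. In the limit we get
\eqref{contra} again. The time $t_+$ is found similarly. This proves (i).

Now let $h_e(1)>0$. If $h_e(t)=h_e(t_\eta)$ for some $t>t_\eta$, then
$\gamma_\eta(t)-\gamma_\eta(t_\eta)=ke$ with $k>0$. Between these two times
$h_{d_\eta}$ changes by $-kh_e(1)<0$, against the choice of $t_\eta$. Since
$h_e(t)\to+\infty$ as $t\to+\infty$, we conclude that $h_e>h_e(t_\eta)$ on
$(t_\eta,\infty)$. Letting $\eta\to0$ gives (ii).
\end{proof}

For $m>0$ and $e=(1,m)$, the field $V_e$ is linearized by
\begin{equation}\label{Z}
Z_m(y)=(y-m)\exp\int_m^y\frac{(\xi/m)^n-1}{\xi-m}\,d\xi .
\end{equation}
Namely, $Z_m'>0$ and $Z_m'V_e=m^{-n}Z_m$, so that
$Z_m\circ\Phi_e^k=\exp(k/m^n)Z_m$.

\begin{lem}\label{W}
Let $e=(1,m)$ with $m>0$, let $h=h_e$, and assume that $\gamma$ omits $-e$. For
a solution $y$ on $[s,t]$ put $W=Z_m(y)\exp(-P/m^n)$.
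\begin{enumerate}[(i)]
\item If $h\ge h(s)$ on $[s,t]$, then $W(t)\ge W(s)$.
\item If $h\le h(s)$ on $[s,t]$, then $W(t)\le W(s)$.
\end{enumerate}
In both cases the inequality is strict if $h(t)\ne h(s)$.
\end{lem}

\begin{proof}
We begin with lobes, for which $k=P(t)-P(s)\ge0$. For a left lobe, (ii) is
Lemma~\ref{lobe}, because $\Phi_e^{-k}$ is defined everywhere. For a right
lobe, suppose that $W(t)<W(s)$, that is, $Z_m(y(t))<\exp(k/m^n)Z_m(y(s))$. Then
$\Phi_e^k(y(s))$ is defined. This is clear if $y(s)\ge m$, and otherwise
$\exp(k/m^n)Z_m(y(s))$ lies between the values $Z_m(y(t))$ and $Z_m(y(s))$. So
$y(t)<\Phi_e^k(y(s))$, which contradicts Lemma~\ref{lobe}.

For the general case of (i), note that $\dot y=BV_e(y)+y^{-n}\dot h$. Hence
$\dot W=E\dot h$, with $E=Z_m'(y)y^{-n}\exp(-P/m^n)>0$. The closed set
\[
\Sigma=\{\tau\in[s,t]:h(\tau)=\min\nolimits_{[\tau,t]}h\}
\]
contains $s$ and $t$, and the closures of its complementary intervals are right
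lobes. Therefore $W(t)-W(s)\ge\int_\Sigma E\dot h$. Moreover $\dot h\ge0$
almost everywhere on $\Sigma$, and $\int_\Sigma\dot h=h(t)-h(s)$. This proves
(i) and its strict version. For (ii), use the maximum instead of the minimum.
\end{proof}

The last lemma compares the values of a function at times where another one is
at the same level. This device is classical for Li\'enard systems, and a form
of it is used for Abel equations in \cite{YHL}.

\begin{lem}\label{levels}
Let $h$ be piecewise $\mathcal C^1$ on $[s,t]$, with $h\ge h(s)$. Let $G$ be
continuous on $[s,t]$ and positive on $(s,t)$. Assume that $G(s')\ge G(t')$ for
every subinterval $[s',t']$ on which $h\ge h(s')=h(t')$. Then
$\int_s^tG\dot h\ge0$, with strict inequality if $h(t)>h(s)$.
\end{lem}

\begin{proof}
For almost every $c>h(s)$ the equation $h=c$ has finitely many solutions
$t_1<\dots<t_j$, and the signs of $\dot h$ at them are $+,-,+,\dots$ By the
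change of variables formula,
\[
\int_s^tG\dot h=\int_{h(s)}^\infty\big(G(t_1)-G(t_2)+G(t_3)-\cdots\big)\,dc .
\]
By hypothesis $G(t_{2i-1})\ge G(t_{2i})$. So the integrand is non-negative, and
it is positive when $j$ is odd, that is, when $c<h(t)$.
\end{proof}

\section{Lower bounds}\label{lower}

From now on $\mu=(n+1)/n$. This section proves the following result.

\begin{thm}\label{many}
Let $\beta<\min(\alpha,\mu\alpha)$ and $N\ge1$. There is an equation
\eqref{red} with $a_0=b_0>0$ such that $\gamma$ is a polygonal curve that omits
$(\beta,\alpha)$, and the Poincar\'e map minus the identity changes sign at
least $N$ times.
\end{thm}

Put $e=-(\beta,\alpha)$. Since $\beta<\alpha$, we can write curves as
$\gamma=r\,(1,1)+k\,e$. Then $\gamma$ omits $(\beta,\alpha)$ if and only if
\begin{equation}\label{order}
s<t,\quad r(s)=r(t)\quad\Longrightarrow\quad k(s)\le k(t).
\end{equation}
The interval $\{y>0:\alpha-\beta y>0\}$ contains $y=1$, and $V_e>0$ on it. We
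use there the coordinate $z=\int dy/V_e(y)$. Its range can be taken to be
$(0,\infty)$ if $\alpha\ge0$, and it is $\R$ if $\alpha<0$. Equation
\eqref{red} becomes
\begin{equation}\label{zeq}
\dot z=\dot k+f(z)\dot r,\qquad f(z)=\frac{y-1}{\alpha-\beta y},\qquad
f'(z)=\frac{\alpha-\beta}{(\alpha-\beta y)y^n}>0 .
\end{equation}

\subsection{Computation of a bifurcation function}

For $L>0$ and a piecewise continuous function $\rho:[0,L]\to[0,1]$, define
\[
F_\rho(z)=f(z+L)-\int_0^L\rho(k)f'(z+k)\,dk .
\]
For a constant $\delta\in(0,1)$ this is
$F_\delta(z)=\delta f(z)+(1-\delta)f(z+L)$. If $\delta\le\rho\le1$, then
$f\le F_\rho\le F_\delta$. When the increasing function $F_\delta$ has a zero
$z_*$, we put
\[
\nu=F_\delta'(z_*)>0,\qquad
X(z)=\exp\int_{z_*}^z\frac{F_\delta'(\xi)-\nu}{F_\delta(\xi)}\,d\xi .
\]

\begin{prop}\label{bif}
Assume that $F_\delta$ has a zero, that $\delta\le\rho\le1$, and that
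$F_\rho+cX$ changes sign at least $N$ times for some $c>0$. Then the conclusion
of Theorem~\ref{many} holds.
\end{prop}

\begin{proof}
Fix $N+1$ points at which $F_\rho+cX$ has alternating signs. We make three
approximations, each of which preserves these signs.

\emph{Step 1.} Let $\Psi^\ell$ be the flow of $F_\delta$. As $\ell\to\infty$ we
have $\Psi^{-\ell}(z)\to z_*$ and
\[
\exp(\nu\ell)(\Psi^{-\ell})'(z)
=\exp\int_0^\ell\big(\nu-F_\delta'(\Psi^{-s}(z))\big)ds\longrightarrow
\frac1{X(z)} .
\]
Also $F_{\delta-\eta}-F_\delta=\eta D$, where $D(z)=f(z+L)-f(z)>0$. With
$\eta=c\exp(-\nu\ell)/D(z_*)$, the function
\begin{equation}\label{M0}
F_\rho+\frac{(F_{\delta-\eta}-F_\delta)\circ\Psi^{-\ell}}{(\Psi^{-\ell})'}
\end{equation}
therefore tends to $F_\rho+cX$. Fix $\ell$ so large that $\eta<\delta$ and
\eqref{M0} has the required signs.

\emph{Step 2.} Choose continuous piecewise linear functions
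$\rho_1\ge\rho_2\ge\rho_3$ from $[0,L]$ to $[0,1]$, close in $L^1$ to $\rho$,
$\delta$ and $\delta-\eta$ respectively. We require that $\rho_i(0)=0$ and
$\rho_i(L)=1$, and that $\rho_2$ and $\rho_3$ be strictly increasing. Choose
also a small $\theta>0$. For $\eps>0$ let $\Gamma_i$ be the following path in
the $(r,k)$-plane. It follows the graph $r=\eps(1-\theta)\rho_i(k)$ from $k=0$
to $k=L$, and then goes straight to $(\eps,0)$.

By \eqref{zeq}, $d(z-k)=f(z)\,dr$. So the transition map $\Pi_i$ along
$\Gamma_i$ is smooth in $(z,\eps)$ up to $\eps=0$, and on compact sets
\begin{gather*}
\Pi_i(z)=z+\eps G_i(z)+O(\eps^2),\\
G_i(z)=(1-\theta)F_{\rho_i}(z)+\frac\theta L\int_0^Lf(z+k)\,dk .
\end{gather*}
The functions $G_1,G_2,G_3$ can be made as close as we wish to
$F_\rho,F_\delta,F_{\delta-\eta}$ in the $\mathcal C^1$ norm on any compact
set. Let $\Psi_2$ be the flow of $G_2$. We fix $\rho_i$ and $\theta$ so that
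\[
M=G_1+\frac{(G_3-G_2)\circ\Psi_2^{-\ell}}{(\Psi_2^{-\ell})'}
\]
has the required signs.

\emph{Step 3.} Let $K$ be a large integer and $\eps=\ell/K$. One period of
$\gamma$ consists of translates of the following paths, placed end to end:
\[
\Gamma_1,\qquad K\text{ times }\Gamma_2\text{ reversed},\qquad \Gamma_3,\qquad
K-1\text{ times }\Gamma_2 .
\]
The total displacement is $(r,k)=(\eps,0)$, so $a_0=b_0=\eps$. With
$T=\Pi_2^{-K}$, the Poincar\'e map is
\[
\Pi=T^{-1}\circ(\Pi_2^{-1}\circ\Pi_3)\circ T\circ\Pi_1 .
\]
By the convergence of Euler's method, applied to the field $-G_2$ and its
variational equation, $T\to\Psi_2^{-\ell}$ in $\mathcal C^1$ near the chosen
points as $K\to\infty$. Moreover
$\Pi_2^{-1}\circ\Pi_3=\mathrm{id}+\eps(G_3-G_2)+O(\eps^2)$. Hence
$\Pi(z)=z+\eps M(z)+o(\eps)$ at these points, and $\Pi-\mathrm{id}$ changes
sign at least $N$ times for large $K$.

It remains to check \eqref{order} on the whole curve. On the lines
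$r\in\eps\mathbb Z$ we always have $k=0$. The period that starts at $r=i\eps$
visits the strips $j\eps<r<(j+1)\eps$ with $i-K<j\le i$. So each strip is
crossed first by $\Gamma_1$, then several times by $\Gamma_2$ in either
direction, and last by $\Gamma_3$. On a given level of $r$, the paths
$\Gamma_2$ and $\Gamma_3$ have one point each, with $k=k_2$ and $k=k_3$, and
$k_2\le k_3$ because $\rho_2\ge\rho_3$. The points of $\Gamma_1$ on this level
are visited in increasing order of $k$, and they satisfy $k\le k_2$ because
$\rho_1\ge\rho_2$. Thus \eqref{order} holds.
\end{proof}

\subsection{Oscillation of the bifurcation function}

\begin{proof}[Proof of Theorem~\ref{many}]
Put $H_\rho=F_\rho/X$. By Proposition~\ref{bif} we need $N$ changes of sign of
$H_\rho+c$ for some $c>0$. We use step functions $\rho$ with values in
$\{\delta,1\}$, and we create the changes of sign one at a time near the lower
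end of the range of $z$.

\emph{Case $\alpha>0$.} Here $f$ is continuous at $z=0$, with $f(0)<0$, and
$f'(z)\to+\infty$ as $z\to0$. Take $\delta=1/2$ and $L$ with $f(L)<0$. Then
$F_\delta(0)<0$, and $F_\delta$ is positive at the zero of $f$, so $z_*$
exists. The functions $X$ and $H_\rho$ extend continuously to $z=0$, with
$X(0)>0$ and $H_\rho(0)<0$. If $\rho=\rho_0$ near $k=0$, then
$F_\rho'=\rho_0f'+O(1)$ as $z\to0$. Therefore
\[
XH_\rho'=F_\rho'-F_\rho\,\frac{F_\delta'-\nu}{F_\delta}
=f'(z)\Big(\rho_0-\delta\,\frac{F_\rho(0)}{F_\delta(0)}+o(1)\Big).
\]
For $\rho_0=1$ this is positive near $0$, because
$\delta|F_\rho(0)|\le\delta|f(0)|<|F_\delta(0)|$. For $\rho_0=\delta$ it is
negative near $0$ provided that $\rho=1$ on some interval, because then
$F_\rho(0)<F_\delta(0)<0$.

Start with $\rho\equiv1$ and choose $z_0$ with $H_\rho(z_0)>H_\rho(0)$. Suppose
that $H_\rho-H_\rho(0)$ has alternating signs at $z_0>\dots>z_j$, and that its
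sign near $0$ is its sign at $z_j$. Switch $\rho$ to its other value on a short
interval $[0,\tau]$. As $f'$ is integrable near $0$, the changes in
$H_\rho(0),H_\rho(z_0),\dots,H_\rho(z_j)$ tend to $0$ with $\tau$. So for small
$\tau$ the old signs persist. The sign near $0$ is reversed, which gives a
point $z_{j+1}$. After $N$ steps we take $c=-H_\rho(0)>0$.

\emph{Case $\alpha=0$.} Now $f(z)\to-\infty$ as $z\to0$. Take $\delta=1/2$ and
any $L$. Again $z_*$ exists. Since $(\log(X/|F_\delta|))'=-\nu/F_\delta$, the
quotient $X/|F_\delta|$ has a finite positive limit $\kappa_0$ at $z=0$. If
$\rho=\rho_0$ near $k=0$, then $F_\rho=\rho_0f+O(1)$, so
$H_\rho\to-2\rho_0/\kappa_0$. Take $c=3/(2\kappa_0)$. Near $z=0$ the function
$H_\rho+c$ is negative if $\rho_0=1$ and positive if $\rho_0=1/2$. The same
induction, applied to $H_\rho+c$, gives the result.

\emph{Case $\alpha<0$.} After rescaling, $e=(1,m)$ with $0<m<n/(n+1)$, and
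\[
f=1-\frac{1-m}{y-m},\qquad y>m .
\]
As $L\to\infty$, $f(z+L)\to1$ in $\mathcal C^2$ on compact sets. Hence it
suffices to find the changes of sign for $L=\infty$, with $f(z+L)$ replaced by
$1$ and a function $\rho$ on $[0,\infty)$ having finitely many steps. Indeed,
the functions $F_\rho$ and $X$ for finite $L$ converge locally uniformly to
those for $L=\infty$. In this limit
\[
F_\delta=\frac{y-m_\delta}{y-m},\qquad m_\delta=m+\delta(1-m).
\]
This is the field $V_{(1,m_\delta)}$ written in the coordinate $z$.
Differentiating $F_\delta\,dZ_{m_\delta}/dz=\nu Z_{m_\delta}$ shows that $1/X$
is a positive multiple of $dZ_{m_\delta}/dz$.

We take $Z=Z_m(y)$ as the variable. It is a positive multiple of $\exp(z/m^n)$,
and $z\to-\infty$ corresponds to $Z\to0^+$. Up to a positive constant
independent of $\rho$,
\[
H_\rho=R\cdot ZF_\rho,\qquad R=\frac{Z_{m_\delta}'(y)}{Z_m'(y)} .
\]
The function $R$ is positive and analytic at $Z=0$, and its logarithmic
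derivative there tends to $0$ as $\delta\to0$. By \eqref{Z},
$Z/(y-m)=1+nZ/m+O(Z^2)$. So $S(Z)=Zf$ is analytic at $0$, with
\[
S(0)=m-1,\qquad S'(0)=\frac{(n+1)m-n}{m}<0 .
\]
This inequality is where the hypothesis $\beta<\mu\alpha$ enters.

For each $k$, the function $Zf(z+k)=\exp(-k/m^n)\,S(\exp(k/m^n)Z)$ also has
derivative $S'(0)$ at $Z=0$. If $\rho=\rho_\infty$ for large $k$, then $F_\rho$
is a finite sum
\[
F_\rho=1-\rho_\infty+\sum_iw_if(z+k_i),\qquad \sum_iw_i=\rho_\infty .
\]
Hence $ZF_\rho$ is analytic at $Z=0$, with derivative
$1-\rho_\infty+\rho_\infty S'(0)$. Its value there lies in
$[m-1,\delta(m-1)]$, because $f\le F_\rho\le F_\delta$. We can therefore fix a
small $\delta$, independent of $\rho$, such that $dH_\rho/dZ$ at $Z=0$ is
negative if $\rho_\infty=1$ and positive if $\rho_\infty=\delta$. The value of
$H_\rho$ at $Z=0$ is negative.

Switching $\rho$ to its other value on $[\tau,\infty)$, with $\tau$ large,
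changes $ZF_\rho$ by $\pm(1-\delta)Z(1-f(z+\tau))$. This tends to $0$ as
$\tau\to\infty$ at each fixed $Z\ge0$. So the induction of the first case
applies in the variable $Z$, and we take $c=-H_\rho|_{Z=0}$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

The upper bounds follow from the next result.

\begin{prop}\label{stab}
Let $(\alpha,\beta)\ne(0,0)$ satisfy $\beta\ge\min(\alpha,\mu\alpha)$. Assume
that $a_0b_0\ne0$ and that $\gamma$ omits $(\beta b_0,\alpha a_0)$. Then
\eqref{red} has at most one periodic solution. It is hyperbolic, stable if
$a_0<0$ and unstable if $a_0>0$.
\end{prop}

\begin{proof}
Let $y$ be a periodic solution. By Proposition~\ref{location}, $a_0b_0>0$ and
$y$ takes the value $m_0=a_0/b_0$. The derivative of the Poincar\'e map at
$y(0)$ is $\exp\lambda$, where
\[
\lambda=\int_0^1\Big(\frac{(1-n)B}{y^n}+\frac{nA}{y^{n+1}}\Big)dt
=\int_0^1\Big(\frac B{y^n}-n\frac{\dot y}y\Big)dt=\int_0^1\frac B{y^n}\,dt .
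\]
It suffices to show that $\lambda$ has the sign of $a_0$. Indeed, the
Poincar\'e map is defined on an interval, and two consecutive hyperbolic fixed
points cannot have the same stability.

Reversing time changes the signs of $a_0$, $b_0$, $\lambda$ and all chords. It
preserves the hypothesis, so we may choose the sign of $b_0$. We shall use
that, for every $e$ and $h=h_e$,
\begin{equation}\label{hdot}
\dot h=-(e_1y-e_2)B+e_1y^n\dot y .
\end{equation}

\emph{Case $\beta<0$.} Then $\alpha<0$ and $\alpha/\beta\ge1/\mu$. Take
$b_0>0$. The curve omits $-e$, where
\[
e=(1,m),\qquad m=\frac\alpha\beta\,m_0\ge\frac n{n+1}\,m_0 .
\]
Put
\[
\varphi(y)=y^{-n}-m^{-n}+nm^{-n-1}(y-m),\qquad g(y)=\frac{\varphi(y)}{y-m},
\qquad g(m)=0 .
\]
Since $y^{-n}$ is strictly convex, $g$ is strictly increasing. Using
$\int_0^1yB=a_0$ and \eqref{hdot}, we get
\begin{equation}\label{lambda}
\lambda=J+\frac{(n+1)mb_0-na_0}{m^{n+1}},\qquad
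J=\int_0^1\varphi(y)B\,dt=-\int_0^1g(y)\dot h\,dt .
\end{equation}
The fraction is non-negative. It is positive if $m=m_0$, that is, if $h(1)=0$.
So it is enough to prove that $J\ge0$, and that $J>0$ if $h(1)\ne0$.

Consider an interval $[s,t]$ of one of the following two types:
\begin{enumerate}[(I)]
\item $y>m$ on $(s,t)$, and $h\ge h(t)$ on $[s,t]$;
\item $y<m$ on $(s,t)$, and $h\le h(t)$ on $[s,t]$.
\end{enumerate}
We claim that
\begin{equation}\label{piece}
-\int_s^tg(y)\dot h\ge0,\quad\text{with strict inequality if }h(s)\ne h(t).
\end{equation}
For type (I), let $[s',t']\subset[s,t]$ be a right lobe. Lemma~\ref{W} gives
$W(t')\ge W(s')\ge0$, and $P(t')\ge P(s')$. Hence $y(t')\ge y(s')$. Now
Lemma~\ref{levels}, with $G=g(y)$ and time reversed, gives \eqref{piece}. For
type (II), on a left lobe we have $W(t')\le W(s')\le0$, and so
$y(t')\le y(s')$. We apply Lemma~\ref{levels} to $-h$ and $G=-g(y)$, again with
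time reversed. The claim is proved.

Suppose that $y>m$ everywhere. Then $m_0>m$, so $h(1)<0$, and $h$ attains its
minimum over $(-\infty,0]$ at some time $t$. The interval $[t-1,t]$ is of type
(I), and $J>0$. If $y<m$ everywhere, then $h(1)>0$, and a maximum point of $h$
on $(-\infty,0]$ gives a period of type (II). Again $J>0$.

Otherwise we integrate over a period that starts at a time where $y=m$. Let
$(s,t)$ be a component of $\{y>m\}$, and let $\tau$ be a minimum point of $h$
on $[s,t]$. If $h(\tau)<h(t)$, Lemma~\ref{W} on $[\tau,t]$ gives
$0=W(t)>W(\tau)\ge0$, which is absurd. So $[s,t]$ is of type (I). Likewise,
each component of $\{y<m\}$ is of type (II). Summing \eqref{piece} over the
components gives $J\ge0$. By \eqref{hdot}, $\dot h=0$ almost everywhere on
$\{y=m\}$. Hence $h(1)$ is the sum of the increments of $h$ over the
components. If $h(1)\ne0$, one of these increments is not zero, and $J>0$. Thus
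$\lambda>0$.

\emph{Case $\beta\ge0$.} Here $\alpha\le\beta$. Equality is impossible, since
$\gamma$ does not omit its chord $d$. Take $b_0<0$. Then $\gamma$ omits $-e$,
where $e=(\beta,\alpha m_0)$, and $h(1)=a_0(\alpha-\beta)>0$. By
Proposition~\ref{location}(ii) there is a time $t_-$ with $y(t_-)\ge m_0$ and
$h\ge h(t_-)$ on $[t_-,\infty)$.

We claim that $e_1y-e_2>0$ along the solution. This is clear if $\alpha\le0$.
If $\alpha>0$, then $e$ is a positive multiple of $(1,m)$ with $0<m<m_0$.
Lemma~\ref{W} gives $W(t)\ge W(t_-)>0$ for $t\ge t_-$, so $y>m$ everywhere, as
claimed.

Thus $V_e(y)>0$ along the solution, and Lemma~\ref{lobe} gives $y(t')\ge y(s')$
on every right lobe $[s',t']$. Since $e_1\ge0$, the positive quantity
$G=y^{-n}(e_1y-e_2)^{-1}$ is a decreasing function of $y$. By \eqref{hdot} and
Lemma~\ref{levels},
\[
\lambda=-\int_{t_-}^{t_-+1}G\dot h\,dt<0 .\qedhere
\]
\end{proof}

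In the region $x<0$, the change $y=-1/x$ turns \eqref{abel} into \eqref{red}
with $n=1$. In the region $x>0$, the change $y=1/x$ does the same with $B$
replaced by $-B$. This replacement reflects $\gamma$ and preserves the
hypotheses of Theorems \ref{thmA}, \ref{thmB} and~\ref{thmC}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{location}, a periodic orbit in $x<0$ requires $a_0b_0>0$,
and one in $x>0$ requires $a_0b_0<0$. So there is none if $a_0b_0=0$, and
otherwise only one of the two regions can contain any. In that region we apply
Proposition~\ref{stab} with $\alpha=\beta=-1$.
\end{proof}

\begin{rem}
Under the hypothesis of Theorem~\ref{thmA}, formula \eqref{lambda} with $n=1$
and $m=m_0$ gives $|\lambda|\ge b_0^2/|a_0|$. Equality holds for constant
coefficients. So the periodic orbit attracts or repels at least as strongly as
the non-zero equilibrium of the averaged equation.
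\end{rem}

\begin{proof}[Proof of Corollary~\ref{family}]
The chord over $[s,t]$ is
$\big(\int_s^tf\big)(b_0,a_0)+\big(\int_s^tg\big)(b_1,a_1)$, and
$\gamma(1)=(b_0,a_0)$. If the chord is parallel to $\gamma(1)$, then
$\int_s^tg=0$, and so $\int_s^tf=\int_s^tf_0\ge0$. Theorem~\ref{thmA} applies.
\end{proof}

\begin{rem}\label{open}
Take $g=\sin(2\pi t)$ and $f=1+2\sin(4\pi t)$ in Corollary~\ref{family}. For
every $c$, the function $f+cg$ has mean $1$, and its values at $t=3/8$ and
$t=7/8$ add up to $-2$. So every non-trivial combination of $A$ and $B$ changes
sign. On the other hand, $|\int_s^tf-(t-s)|\le4|\int_s^tg|$. Hence the means of
$(B,A)$ over intervals lie in a compact set disjoint from the closed ray
generated by $-\gamma(1)$. Both properties persist under all uniformly small
perturbations of $A$ and $B$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) As for Theorem~\ref{thmA}, this follows from Propositions \ref{location}
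and~\ref{stab}, with $n=1$ and $\mu=2$.

(b) Take the polygonal curve of Theorem~\ref{many}. Parametrize it so that all
derivatives vanish at the vertices. Then $A$ and $B$ are $\mathcal C^\infty$
and periodic, while the set of chords and the Poincar\'e map do not change.
This map is analytic and is not the identity. So the $N$ changes of sign give
$N$ isolated periodic orbits in $x<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(a) Apply Proposition~\ref{location}(i) in each of the regions $x<0$ and $x>0$.

(b) Apply Proposition~\ref{jordan} in each region, reversing time if the curve
is negatively oriented.

(c) Take a curve given by Theorem~\ref{many}, with a piecewise linear
parametrization. For $\eta>0$ the polygonal curve
$\gamma(t)-\eta t(\beta,\alpha)$ is injective. Rounding its corners gives a
smooth regular curve, which projects to an embedded circle in the quotient of
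the plane by its period translation. Approximate its derivative uniformly by
trigonometric polynomials with the same mean. Embeddings of the circle form a
$\mathcal C^1$-open set, so the new curve is still injective. All these changes
of $(B,A)$ can be made arbitrarily small in $L^1$. Hence the $N$ changes of
sign persist.
\end{proof}

\section{The generalized Abel equation}\label{general}

Since $n$ was arbitrary above, the classification extends to
\begin{equation}\label{pq}
\dot x=A(t)x^p+B(t)x^q,
\end{equation}
where $p>q\ge2$ are integers. We keep the notation $\gamma$, $a_0$, $b_0$.

\begin{thm}\label{thmpq}
Let $\mu=(p-1)/(q-1)$ and $(\alpha,\beta)\ne(0,0)$. Consider the equations
\eqref{pq} with $a_0b_0\ne0$ for which $\gamma$ omits $(\beta b_0,\alpha a_0)$.
\begin{enumerate}[(a)]
\item If $\beta\ge\min(\alpha,\mu\alpha)$, each of them has at most one
positive and at most one negative periodic orbit, and these are hyperbolic.
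When $p-q$ is odd, there is at most one non-zero periodic orbit in total.
\item If $\beta<\min(\alpha,\mu\alpha)$, their number of isolated periodic
orbits is unbounded.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=(q-1)/(p-q)$, so that $\mu=(n+1)/n$. In the region $\pm x>0$, the change
$y=|x|^{q-p}$ transforms \eqref{pq} into \eqref{red}, with $A$ and $B$ replaced
by
\[
(\pm1)^{p-1}(p-q)A\qquad\text{and}\qquad-(\pm1)^{q-1}(p-q)B .
\]
Multiplying $A$ and $B$ by non-zero constants does not affect the hypothesis.
So Proposition~\ref{stab} applies in each region. By
Proposition~\ref{location}, a periodic orbit in $\pm x>0$ requires
$(\pm1)^{p-q}a_0b_0<0$. For odd $p-q$ this holds in only one region, which
completes the proof of (a). Part (b) follows from Theorem~\ref{many}.
\end{proof}

\begin{rem}
As in \cite[Sec.~5]{AGG}, one can add to \eqref{pq} a term $C(t)x$ with
$\int_0^1C=0$. The variable $x\exp(-\int_0^tC)$ removes this term and preserves
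periodic orbits. Theorem~\ref{thmpq}, and for $(p,q)=(3,2)$ also Theorems
\ref{thmA} and~\ref{thmC}, then apply to the coefficients
$A\exp\big((p-1)\int_0^tC\big)$ and $B\exp\big((q-1)\int_0^tC\big)$.
\end{rem}

\end{document}
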